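\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\re}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\RV}{\mathscr{R}_V}
\newcommand{\SDP}{(\mathtt{SDP})_k}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\meas}{meas}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Finite Termination for TKMP]
{Finite Termination of the Semidefinite Approach for Truncated $K$-Moment Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subseteq\re^n$ be a compact semialgebraic set and let $y$ be a truncated
moment sequence of degree $d$. Helton and Nie proposed to search for a flat
extension of $y$ by minimizing a generic objective over a hierarchy of
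semidefinite programs. Finite termination of this method has been known under
hypotheses on an unknown dual optimizer. We remove these hypotheses.
Suppose the active constraints of $K$ have independent gradients everywhere.
For every $y$ in the relative interior of the moment cone and a generic objective
of any degree $D\geq d+2$, each program of large order has a unique minimizer,
and this minimizer is a flat extension of $y$. For $D=d+1$ the same holds for
generic $y$. Neither restriction can be dropped. For an explicit $5\times5$
completely positive matrix on the boundary, generic objectives of every degree
fail at every order. For $D=d+1$, there is an interior $y$ for which an open set
of objectives fails at every order.
\end{abstract}

\maketitle

\section{Introduction}

Consider a nonempty compact set
\begin{equation}\label{def:K}
K=\{x\in\re^n:\ h_1(x)=\cdots=h_l(x)=0,\ \ g_1(x)\geq0,\ldots,g_m(x)\geq0\}
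\end{equation}
given by polynomials. A \emph{$K$-measure} is a finite nonnegative Borel measure
supported in $K$. Let $\re[x]_d$ be the space of polynomials of degree at most $d$.
Throughout, $V\subseteq\re[x]_d$ is a subspace containing a polynomial that is
positive on $K$. For a linear functional $y\in V^*$, let $\meas(y,K)$ be the set
of $K$-measures $\mu$ such that
\[
y(p)=\int p\,d\mu\qquad\forall\,p\in V .
\]
The \emph{moment cone} is $\RV(K):=\{y\in V^*:\meas(y,K)\neq\emptyset\}$.
When $V=\re[x]_d$, the functional $y$ is a \emph{truncated moment sequence (tms)}
of degree $d$. The \emph{truncated $K$-moment problem (TKMP)} asks us to decide
whether $y\in\RV(K)$ and, if so, to produce a measure in $\meas(y,K)$.
Subspaces spanned by monomials give the $\mathcal A$-TKMP of Nie \cite{NieA},
which includes the decomposition of completely positive matrices.

\subsection{Background}

Choose $R$ so that $\|x\|_2<R$ on $K$, and put $g_0=1$ and $g_{m+1}=R^2-\|x\|_2^2$.
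Define
\[
Q_k:=\Big\{\sum_{i=1}^l\phi_ih_i+\sum_{j=0}^{m+1}\sigma_jg_j:\
\begin{array}{l}\text{each $\sigma_j$ is a sum of squares,}\\
\deg(\phi_ih_i),\ \deg(\sigma_jg_j)\leq2k\end{array}\Big\},
\qquad Q:=\bigcup_kQ_k .
\]
The dual cone $Q_k^*$ consists of tms' $w$ of degree $2k$ and is described by
linear matrix inequalities. For an objective $c\in\re[x]_D$ with $d<D\leq2k$,
consider the semidefinite program
\[
\SDP:\qquad \min_w\ \langle c,w\rangle\quad\text{s.t.}\quad w|_V=y,\quad w\in Q_k^* .
\]
For $\tau\leq k$, the moment matrix $M_\tau(w)$ represents the quadratic form
$p\mapsto\langle p^2,w\rangle$ on $\re[x]_\tau$. Let $d_K$ be the largest of the
numbers $\lceil\deg(h_i)/2\rceil$ and $\lceil\deg(g_j)/2\rceil$; note that $d_K\geq1$.
For $w\in Q_k^*$ and $d_K\leq\tau\leq k$, the truncation $w|_{2\tau}$ is \emph{flat} if
\[
\rank M_{\tau-d_K}(w)=\rank M_\tau(w).
\]

\begin{theorem}[Curto and Fialkow \cite{CF}]\label{thm:CF}
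A flat $w|_{2\tau}$ is the moment vector of a unique $K$-measure, and this
measure has $\rank M_\tau(w)$ atoms.
\end{theorem}

We say that $\SDP$ \emph{succeeds} if some minimizer has a flat truncation
$w|_{2\tau}$ with $2\tau\geq d$. Success certifies $y\in\RV(K)$ and delivers a
finitely atomic measure in $\meas(y,K)$.

This approach is due to Helton and Nie \cite{HN}. They showed that the programs
become infeasible when $y\notin\RV(K)$. When $y\in\RV(K)$, they obtained a measure
at a finite order provided that a shift of $y$ has a representing measure carried
by a finite zero set of a weighted sum of squares \cite[Theorem~3.6]{HN}.
For a dense set of analytic objectives they obtained flat extensions in the limit
$k\to\infty$ \cite[Theorems~4.3 and A.2]{HN}. All their experiments succeeded at a
finite order, and they left this unexplained.

Nie \cite{NieA} introduced the form $\SDP$ above, with a generic polynomial
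objective of fixed degree. He proved asymptotic convergence for every
$y\in\RV(K)$. His finite convergence result assumes, among other things, that
\begin{equation}\label{dual}
\max_{p\in V}\ y(p)\quad\text{s.t.}\quad c-p\geq0\text{ on }K
\end{equation}
has a maximizer $p^*$ with $c-p^*\in Q$.
Huang, Nie and Yuan \cite[Theorem~3.2]{HNY} proved finite convergence and flat
truncation when the constraint qualification, strict complementarity and second
order sufficiency hold at every zero of $c-p^*$ in $K$. Attainment in \eqref{dual}
is studied in \cite[Proposition~3.6]{NieA} and by Halaseh, Magron and Skomra \cite{HMS}.

These optimality conditions hold at the minimizers of a generic polynomial
\cite{NieO}, which covers the case $V=\re$. That result does not apply to $c-p^*$
for larger $V$. Indeed, $c-p^*$ usually has many global minimizers, so it is not
a generic polynomial. We know of no earlier theorem guaranteeing success for
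generic objectives in the general TKMP.

\subsection{Contributions}

We say that $K$ satisfies the \emph{linear independence constraint qualification
(LICQ)} if, at every $u\in K$, the gradients of the $h_i$ and of the $g_j$ vanishing
at $u$ are linearly independent. Balls, spheres, boxes and simplices, in their usual
descriptions, are examples. The word \emph{generic} means outside a proper real
algebraic subset.

\begin{enumerate}
\item Assume the LICQ. We prove that the method terminates (Theorem~\ref{thm:main}).
\begin{enumerate}
\item Let $D\geq d+2$. For \emph{every} $y$ in the relative interior of $\RV(K)$ and
generic $c\in\re[x]_D$, the program $\SDP$ has a unique minimizer for all large $k$.
It is flat, and its measure has at most $\dim V$ atoms.
\item For $D=d+1$, this holds for generic pairs $(c,y)$ with $y$ in the relative interior.
\end{enumerate}
Hence, for $D\geq d+2$, the method solves the TKMP at a finite order for every $y$
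off the relative boundary of $\RV(K)$. The main step is Theorem~\ref{thm:generic}:
for generic $c$, if \eqref{dual} has a maximizer at all, then it has one that
satisfies the optimality conditions assumed in \cite{HNY}.

\item The experiments in \cite{HN,NieA} suggest that generic objectives succeed for
all $y\in\RV(K)$ and all $D>d$. We disprove this in two ways.
\begin{enumerate}
\item On the simplex, with $d=2$, there is a boundary point $y$ for which generic
objectives of each degree $D\geq3$ never succeed (Theorem~\ref{thm:horn}).
\item For $(d,D)=(5,6)$, there are a set $K$ with the LICQ, an interior point $y$,
and an open set of objectives that never succeed (Theorem~\ref{thm:degree}).
\end{enumerate}
The LICQ cannot be omitted either (Example~\ref{exm:licq}).
\end{enumerate}

The results in (1) are proved in Section~\ref{sec:main} and those in (2) in
Section~\ref{sec:fail}. They concern exact solutions of $\SDP$, and we give no
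bound on the order at which success occurs.

\section{Preliminaries}

\subsection{Notation}
The zero set of $f$ in $K$ is $\mathcal Z_K(f)$, and $\delta_u$ is the Dirac measure
at $u$. We say that $V$ \emph{interpolates} on a finite set $Z$ if the evaluation map
$V\to\re^Z$ is onto. The Moore--Penrose inverse of a symmetric matrix $H$ is $H^+$.
We use standard facts on semialgebraic sets \cite{BCR}: quantifier elimination,
semialgebraic choice, and smoothness of a semialgebraic map on a dense open set.

\subsection{Truncated moments}
Every $K$-measure $\mu$ has the same integrals on $V$ as some measure with at most
$\dim V$ atoms, all lying in $\supp\mu$ (cf.\ \cite{BT}).
The next lemma isolates an argument from the proof of \cite[Lemma~3.5]{NieA}.

\begin{lem}\label{lm:ideal}
Let $I\subseteq\re[x]$ be an ideal and let $D>d$. If $\re[x]_D\subseteq I+V$, then
$\re[x]=I+V$.
\end{lem}
\begin{proof}
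The space $I+V$ contains $1$. It is closed under multiplication by each $x_i$,
because $x_iV\subseteq\re[x]_D$.
\end{proof}

Because of the ball constraint, a flat truncation determines the whole tms.

\begin{lem}\label{lm:flat}
Let $w\in Q_k^*$ and let $w|_{2\tau}$ be flat, with measure $\mu$.
Then $\langle p,w\rangle=\int p\,d\mu$ for all $p\in\re[x]_{2k}$.
\end{lem}
\begin{proof}
For $j\leq k$, let $N_j$ be the space of $q\in\re[x]_j$ that vanish on $\supp\mu$ and
satisfy $\langle q^2,w\rangle=0$. It lies in $\ker M_k(w)$, since $M_k(w)\succeq0$.
If $j<k$ and $q\in N_j$, then $\langle g_{m+1}q^2,w\rangle\geq0$ forces
$x_iq\in N_{j+1}$ for all $i$. Flatness gives $\re[x]_\tau=\re[x]_{\tau-1}+N_\tau$,
so by induction $\re[x]_k=\re[x]_{\tau-1}+N_k$. The bilinear forms
$\langle qq',w\rangle$ and $\int qq'\,d\mu$ on $\re[x]_k$ agree on $\re[x]_{\tau-1}$,
and both have $N_k$ in their kernel. Hence they are equal.
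\end{proof}

\subsection{Optimality conditions and the quadratic module}
Assume the LICQ and let $u\in K$. Near $u$, the set $\{h_1=\cdots=h_l=0\}$ is an
analytic manifold. It has local coordinates $(s,t)$, centered at $u$, in which the
$t_j$ are the $g_j$ vanishing at $u$. Locally $K=\{t\geq0\}$. We call these
coordinates \emph{adapted}. If $f\geq0$ on $K$ and $f(u)=0$, then
\begin{equation}\label{kkt}
\partial_sf(u)=0,\qquad\partial_{t_j}f(u)\geq0\quad\forall j,\qquad\partial_s^2f(u)\succeq0 .
\end{equation}
A polynomial $f\geq0$ on $K$ is \emph{nondegenerate} if, at each $u\in\mathcal Z_K(f)$,
\begin{equation}\label{nondeg}
\partial_{t_j}f(u)>0\quad\forall j,\qquad\partial_s^2f(u)\succ0 .
\end{equation}
These are strict complementarity and second order sufficiency. They can be written
with Lagrange multipliers, so they are semialgebraic conditions on $(f,u)$.
At a zero $u$ with $\partial_sf(u)=0$, they imply that $f(x)\geq\gamma\|x-u\|_2^2$
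for some $\gamma>0$ and all $x\in K$ near $u$.

The following is \cite[Theorem~1.1]{NieO}. It builds on Marshall's boundary Hessian
condition \cite{Mar}. Its archimedean hypothesis holds because $g_{m+1}\in Q$.

\begin{theorem}[Nie]\label{thm:Nie}
Assume the LICQ and let $f$ be nondegenerate. Then there is $k_0$ such that
$f+\eps\in Q_{k_0}$ for all $\eps>0$. In particular, $\langle f,w\rangle\geq0$ for all
$w\in Q_k^*$ with $k\geq k_0$.
\end{theorem}

\section{Finding Flat Extensions with Generic Objectives}\label{sec:main}

In this section $K$ satisfies the LICQ. We write $W:=\re[x]_D$, where $D>d$, and we
let $L\subseteq V^*$ be the linear span of $\RV(K)$. Thus $L$ is the annihilator of
the polynomials in $V$ that vanish on $K$.

\subsection{Regular pairs}
A \emph{complementary pair} for $(c,y)$ is a pair $(f,\mu)$ such that
\[
f\in c+V,\qquad f\geq0\text{ on }K,\qquad\mu\in\meas(y,K),\qquad\int f\,d\mu=0 .
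\]
Then $c-f$ is a maximizer of \eqref{dual}. The pair is \emph{regular} if $f$ is
nondegenerate, $\mathcal Z_K(f)=\supp\mu$, and $V$ interpolates on $\supp\mu$.
The next proposition is a variant of \cite[Theorem~3.2]{HNY}.

\begin{pro}\label{pro:regular}
Let $(f,\mu)$ be a regular pair for $(c,y)$. For all large $k$, the moment vector of
$\mu$ is the unique minimizer of $\SDP$, and it is flat.
\end{pro}
\begin{proof}
Put $Z=\supp\mu$ and $\tau=d+d_K$. Let $q_1,\ldots,q_N$ be a basis of the polynomials
in $\re[x]_\tau$ that vanish on $Z$. The polynomial $f$ grows quadratically away from
$Z$, so for small $\eps>0$ we have $\tilde f:=f-\eps\sum q_j^2\geq f/2$ on $K$.
As $\tilde f$ and $f$ have the same gradient on $Z$, the polynomial $\tilde f$ is
nondegenerate. By Theorem~\ref{thm:Nie}, for large $k$ every feasible $w$ satisfies
\[
\langle c,w\rangle-\int c\,d\mu=\langle f,w\rangle\geq\eps\sum_j\langle q_j^2,w\rangle\geq0 .
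\]
So the moment vector of $\mu$ is a minimizer, and any minimizer $w$ has
$q_j\in\ker M_\tau(w)$ for all $j$. Since $V$ interpolates on $Z$, we get
$\re[x]_\tau=\re[x]_d+\ker M_\tau(w)$. Thus $w|_{2\tau}$ is flat.
By Lemma~\ref{lm:flat}, $w$ is the moment vector of some $\nu\in\meas(y,K)$.
From $\int f\,d\nu=0$ we get $\supp\nu\subseteq Z$, and then $\nu=\mu$ by interpolation.
Finally, $\rank M_j(w)=|Z|$ for $d\leq j\leq k$, so $w$ itself is flat.
\end{proof}

\subsection{Genericity of regular pairs}
We shall differentiate a complementary pair with respect to $c$. The resulting linear
relations will show that all degeneracies of $f$ can be removed by adding an element
of $V$. The algebraic part of the argument is the following lemma. It is the only place
where $D\geq d+2$ is used.

\begin{lem}\label{lm:core}
Let $Z\subset\re^n$ be finite and let $I\subseteq\re[x]$ be an ideal. For $u\in Z$, let
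$G_u:I\to E_u$ and $P_u:I\to F_u$ be linear maps into Euclidean spaces such that
\begin{equation}\label{local}
G_u(\lambda q)=\lambda(u)G_uq,\qquad P_u(\lambda q)=\lambda(u)P_uq
\qquad\forall\,\lambda\in\re[x],\ q\in I .
\end{equation}
Put $G=(G_u)_{u\in Z}$, $P=(P_u)_{u\in Z}$ and $F=\bigoplus F_u$, and assume
$P(\ker G)=F$. Let $T\subseteq I\cap W$ be a subspace with
\[
T+V=W,\qquad P(T)=0,\qquad G(T)\perp G(I\cap V).
\]
If $D\geq d+2$, then $P(V\cap\ker G)=F$.
\end{lem}
\begin{proof}
Let $B\subseteq F$ be the orthogonal complement of $P(V\cap\ker G)$, and let $e\in B$.
The functional $\langle e,Pq\rangle$ on $I\cap V$ vanishes on $V\cap\ker G$.
Hence there is $q_e\in I\cap V$ such that
\begin{equation}\label{riesz}
\langle e,Pq\rangle=\langle Gq_e,Gq\rangle
\end{equation}
for all $q\in I\cap V$. Both sides vanish on $T$, and $I\cap W=T+(I\cap V)$.
So \eqref{riesz} holds for all $q\in I\cap W$.

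If $q\in V\cap\ker G$, then $x_iq\in W\cap\ker G$, and \eqref{riesz} gives
$\langle e,P(x_iq)\rangle=0$. By \eqref{local}, this means $(u_ie_u)_{u\in Z}\in B$.
Therefore $(\lambda(u)e_u)_{u\in Z}\in B$ for every polynomial $\lambda$.

Suppose $B\neq0$. By the above, we can choose $0\neq e\in B$ lying in a single summand
$F_z$. Put $\rho=\|x-z\|_2^2$. Since $D\geq d+2$, we may take $q=\rho q_e$ in
\eqref{riesz}. This gives
\[
0=\sum_{u\in Z}\rho(u)\|G_uq_e\|^2 ,
\]
so $G_uq_e=0$ for all $u\neq z$. Consequently the functional
\[
\Phi(q):=\langle e,P_zq\rangle-\langle G_zq_e,G_zq\rangle\qquad(q\in I)
\]
vanishes on $I\cap W$. By \eqref{local}, $\ker\Phi$ is an ideal of $\re[x]$, and it
contains $T$. Lemma~\ref{lm:ideal} gives $\re[x]=\ker\Phi+V$, whence
$I=\ker\Phi+(I\cap V)$. So $\Phi=0$ on $I$. But $\Phi(q)=\langle e,Pq\rangle$ for
$q\in\ker G$, and $P(\ker G)=F$. This is a contradiction.
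\end{proof}

\begin{theorem}\label{thm:generic}
Assume the LICQ. The implication
\[
\text{$(c,y)$ has a complementary pair}\ \Longrightarrow\ \text{$(c,y)$ has a regular pair}
\]
holds
\begin{itemize}
\item[(i)] for each fixed $y\in\RV(K)$ and generic $c\in W$, if $D\geq d+2$;
\item[(ii)] for generic $(c,y)\in W\times L$, if $D\geq d+1$.
\end{itemize}
\end{theorem}
\begin{proof}
Let the parameter $\theta=(c,y)$ range over $W\times\{y\}$ in case (i), and over
$W\times L$ in case (ii). In complementary pairs it is enough to consider measures with
at most $\dim V$ atoms. So the set of $\theta$ where the implication fails is
semialgebraic, and it suffices to show that this set has empty interior.

Suppose not. Then the set contains a nonempty open set on which we can select
complementary pairs
\[
\Big(f_\theta,\ \ \mu_\theta=\sum_{i=1}^ra_i(\theta)\,\delta_{u_i(\theta)}\Big)
\]
with $r$ constant, $a_i(\theta)>0$, the points $u_i(\theta)$ distinct, and
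$f_\theta,a_i,u_i$ smooth in $\theta$. Fix $\theta_0$ in this open set, and write
$f,\mu,a_i,u_i$ for the values at $\theta_0$. We shall construct a regular pair for
$\theta_0$, which is a contradiction.

A dot denotes the derivative at $\theta_0$ in a direction $(\dot c,\dot y)$; in case (i),
$\dot y=0$. Let $T\subseteq W$ be the space of all $\dot f$ arising from directions with
$\dot y=0$. Since $\dot f\in\dot c+V$, we have $T+V=W$. We repeatedly use the fact that
a nonnegative smooth function of $\theta$ that vanishes at $\theta_0$ has zero derivative there.

\smallskip\noindent\emph{Step 1: the zeros of $f$.}
Let $Z=\mathcal Z_K(f)$. For $u\in Z$, the function $f_\theta(u)$ is nonnegative and
vanishes at $\theta_0$. Hence
\begin{equation}\label{d0}
\dot f(u)=0\qquad\forall\,u\in Z .
\end{equation}
So $T$ lies in the vanishing ideal $I(Z)$, and Lemma~\ref{lm:ideal} gives
$\re[x]=I(Z)+V$. Thus $Z$ is finite and $V$ interpolates on $Z$.

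\smallskip\noindent\emph{Step 2: differentiating the optimality conditions.}
Take adapted coordinates at an atom $u_i$, and evaluate all partial derivatives at $u_i$. Put
\[
H_i=\partial_s^2f\succeq0,\qquad N_i=\ker H_i,\qquad S_i=\{j:\partial_{t_j}f=0\}.
\]
We first note that
\begin{equation}\label{vanish}
\partial_s^3f[v,v',v'']=0,\qquad(\partial_s\partial_{t_j}f)^Tv=0
\qquad(v,v',v''\in N_i,\ j\in S_i).
\end{equation}
Indeed, $0\leq f(\eta v,0)=\frac16\eta^3\partial_s^3f[v,v,v]+O(\eta^4)$ for $\eta$ of both
signs, and polarization gives the first identity. The second follows from
\[
0\leq f(\eta v,|\eta|^{3/2}e_j)=\eta|\eta|^{3/2}(\partial_s\partial_{t_j}f)^Tv+O(|\eta|^3).
\]

Let $(s_i(\theta),t_i(\theta))$ be the coordinates of $u_i(\theta)$. As $t_i(\theta)\geq0$
and $t_i(\theta_0)=0$, we have $\dot t_i=0$. The point $u_i(\theta)$ minimizes $f_\theta$ on
$K$, so the relations \eqref{kkt} hold for $f_\theta$ at $u_i(\theta)$ in these same
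coordinates. Differentiating them gives
\begin{align}
\partial_s\dot f+H_i\dot s_i&=0,\label{d1}\\
\partial_{t_j}\dot f+(\partial_s\partial_{t_j}f)^T\dot s_i&=0\qquad(j\in S_i),\label{d2}\\
\partial_s^2\dot f[v,v]+\partial_s^3f[v,v,\dot s_i]&=0\qquad(v\in N_i).\label{d3}
\end{align}
By \eqref{d1}, we have $\partial_s\dot f\perp N_i$ and
\begin{equation}\label{sdot}
\dot s_i\in-H_i^+\partial_s\dot f+N_i .
\end{equation}

Now define the ideal
\[
I:=\{q\in\re[x]:\ q(u_i)=0\ \text{ and }\ \partial_sq(u_i)\perp N_i\ \text{ for }i=1,\ldots,r\}.
\]
For $q\in I$, let $G_{u_i}q:=\sqrt{a_i}\,(H_i^+)^{1/2}\partial_sq$. Let $P_{u_i}q$ consist of
the numbers
\[
\partial_{t_j}q-(\partial_s\partial_{t_j}f)^TH_i^+\partial_sq\qquad(j\in S_i)
\]
together with the quadratic form
\[
v\longmapsto\partial_s^2q[v,v]-\partial_s^3f[v,v,H_i^+\partial_sq]\qquad(v\in N_i).
\]
Accordingly, $F_{u_i}$ is the product of $\re^{S_i}$ and the space of quadratic forms on $N_i$.
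For $u\in Z\setminus\supp\mu$, let $G_u=0$, $F_u=\re$ and $P_uq=q(u)$.

The product rule gives \eqref{local}, because $q$ and its derivatives along $N_i$ vanish at
$u_i$. Moreover,
\[
\ker G=\{q:\ q(u_i)=0,\ \partial_sq(u_i)=0\ \text{ for all }i\}.
\]
Polynomials can have arbitrary $2$-jets at the points of $Z$, so $P(\ker G)=F$.
By \eqref{d0}--\eqref{sdot}, in every direction $(\dot c,\dot y)$,
\begin{equation}\label{Pf}
\dot f\in I,\qquad P\dot f=0 .
\end{equation}
Finally, let $q\in I\cap V$ and differentiate $\sum_ia_i(\theta)q(u_i(\theta))=y(q)$.
Using \eqref{sdot} and $\partial_sq\perp N_i$, we obtain
\begin{equation}\label{Gf}
\langle Gq,G\dot f\rangle=-\dot y(q)\qquad\forall\,q\in I\cap V .
\end{equation}

\smallskip\noindent\emph{Step 3: $P(V\cap\ker G)=F$.}
In case (i), this is Lemma~\ref{lm:core}, by \eqref{Pf} and \eqref{Gf}.

In case (ii), $\ker P$ is an ideal containing $T$. Lemma~\ref{lm:ideal} gives
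$I=\ker P+(I\cap V)$, so $P(I\cap V)=F$. Fix $q\in I\cap V$. Choose $\dot y\in V^*$ with
$\dot y(q')=-\langle Gq',Gq\rangle$ for all $q'\in I\cap V$. Polynomials vanishing on $K$ lie
in $\ker G$, so $\dot y\in L$. In the direction $(0,\dot y)$ we have $\dot f\in I\cap V$.
Applying \eqref{Gf} to $q-\dot f$ gives $\|G(q-\dot f)\|^2=0$, while \eqref{Pf} gives
$P(q-\dot f)=Pq$. This proves the claim.

\smallskip\noindent\emph{Step 4: removing the degeneracies.}
By Step 3, there is $q\in V$ that equals $1$ on $Z\setminus\supp\mu$ and satisfies, at each $u_i$,
\[
q=0,\qquad\partial_sq=0,\qquad\partial_{t_j}q=1\ \ (j\in S_i),\qquad
\partial_s^2q[v,v]=\|v\|_2^2\ \ (v\in N_i).
\]
For a small $\eps_0>0$, the polynomial $f+\eps_0q$ satisfies \eqref{nondeg} at every $u_i$ and
is positive on $Z\setminus\supp\mu$. Hence it is positive on $U\setminus\supp\mu$, for some
open neighborhood $U$ of $Z$ in $K$. For $0<\eps<\eps_0$, the polynomial $f+\eps q$ is a proper
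convex combination of $f$ and $f+\eps_0q$, so it has the same properties with the same $U$.
For small $\eps$ it is also positive on the compact set $K\setminus U$. Together with Step 1,
this shows that $(f+\eps q,\mu)$ is a regular pair for $\theta_0$.
\end{proof}

\subsection{Finite termination}

\begin{theorem}\label{thm:main}
Assume the LICQ. Let $y$ lie in the relative interior of $\RV(K)$ and let $D\geq d+2$.
For generic $c\in\re[x]_D$, there is a measure $\mu\in\meas(y,K)$ with at most $\dim V$ atoms
such that, for all large $k$:
\begin{itemize}
\item[(i)] the moment vector of $\mu$ is the unique minimizer of $\SDP$;
\item[(ii)] this minimizer is flat.
\end{itemize}
For $D=d+1$, the same conclusions hold for generic $(c,y)\in\re[x]_D\times L$ with $y$ in
the relative interior of $\RV(K)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:generic} and Proposition~\ref{pro:regular}, it suffices to find a
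complementary pair for every $c$. Its existence is well known (cf.\ \cite{NieA,HMS}), and we
recall why. Since $V$ contains a positive polynomial, $\meas(y',K)$ is weak-$*$ compact for each
$y'\in\RV(K)$. Thus
\[
\varphi(y'):=\min\Big\{\int c\,d\nu:\ \nu\in\meas(y',K)\Big\}
\]
is finite, convex and positively homogeneous on $\RV(K)$. At the relative interior point $y$
it has a subgradient $p\in V$. By homogeneity, $\varphi(y')\geq y'(p)$ for all $y'$, with
equality at $y$. Taking $y'=\delta_u|_V$ shows that $c-p\geq0$ on $K$. So $c-p$ and any measure
attaining $\varphi(y)$ form a complementary pair.
\end{proof}

\noindent\emph{Remarks:}
a) If $y\notin\RV(K)$, then $\SDP$ is infeasible for large $k$ \cite{HN,NieA}. So for
$D\geq d+2$ only the relative boundary remains. A boundary point is also covered, for generic
$c$, whenever it has a complementary pair.

b) For even $D$, the sums of squares have nonempty interior in $\re[x]_D$. The theorem therefore
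applies to the random sum of squares objectives of \cite{NieA}. For instance, each matrix in the
interior of the completely positive cone is decomposed at a finite order by a generic quartic objective.

c) Suppose that $l=0$ and $K$ is the closure of $\{g_1>0,\ldots,g_m>0\}$, but the LICQ fails.
By Sard's theorem, $K_\eps=\{g_1\geq\eps_1,\ldots,g_m\geq\eps_m\}$ satisfies the LICQ for almost
all $\eps\in\re^m_+$. An interior point $y$ of $\RV(K)$ is interior to a cone generated by finitely
many point evaluations, and these points can be moved into the set where all $g_j>0$. Hence $y$ is
interior to $\RV(K_\eps)$ for small $\eps$. Take $D\geq d+2$ and a sequence of such $\eps$ tending
to $0$. For almost all $c$, running through the pairs $(\eps,k)$ diagonally produces a measure in
$\meas(y,K)$ after finitely many steps.

\section{Cases Where No Flat Extension Is Found}\label{sec:fail}

This section shows that the hypotheses of Theorem~\ref{thm:main} are needed.

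\subsection{Two necessary conditions}
Conditions of the following kind also appear in \cite{NieA,NieO}. We include the short proofs.

\begin{lem}\label{lm:nec}
Suppose $l=0$, the set $K$ has nonempty interior, $y\in\RV(K)$, and $y(q)>0$ for every nonzero
$q\in V\cap Q$. If $\SDP$ succeeds, then $(c,y)$ has a complementary pair $(f,\mu)$ with $f\in Q$.
\end{lem}
\begin{proof}
By Lemma~\ref{lm:flat}, some minimizer is the moment vector of a measure $\mu\in\meas(y,K)$.
Let $\varphi_k(y')$ be the optimal value of $\SDP$ with $y'$ in place of $y$. This function is
convex and positively homogeneous, with domain $C=\{w|_V:w\in Q_k^*\}$. Since $K$ has interior
points, $Q_k$ is closed \cite[Proposition~2.6]{PS}, so $Q_k^{**}=Q_k$.

If $y$ were not interior to $C$, a supporting hyperplane would give a nonzero $q\in V\cap Q_k$
with $y(q)=0$. So $y$ is interior to $C$. As $\varphi_k(y)=\int c\,d\mu$ is finite, $\varphi_k$
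has a subgradient $p\in V$ at $y$. Then $\langle c-p,w\rangle\geq0$ on $Q_k^*$ and
$y(p)=\int c\,d\mu$. Take $f=c-p\in Q_k$.
\end{proof}

\begin{lem}\label{lm:hess}
Assume the LICQ, and let $f\in Q$ vanish at $u\in K$. In adapted coordinates, let $S$ be a set of
indices $j$ with $\partial_{t_j}f(u)=0$. Then the Hessian of $f$ at $u$ is positive semidefinite
on the subspace $\{t_j=0\ \ \forall j\notin S\}$.
\end{lem}
\begin{proof}
Near $u$ we have $f=\sigma+\sum_j\sigma_jt_j$, where $\sigma$ and the $\sigma_j$ are nonnegative
for all small $(s,t)$. As $\sigma(u)=0$, we get $\sigma_j(u)=\partial_{t_j}f(u)$. So $\sigma_j$
vanishes to second order for $j\in S$. On the given subspace, $f\geq-O(\|(s,t)\|_2^3)$.
\end{proof}

The following standard example shows that some constraint qualification is required.

\begin{exm}\label{exm:licq}
Describe $K=[0,1]$ by $x^3\geq0$ and $1-x\geq0$. Take $V=\re$ and $y(1)=1$. For each $D\geq1$,
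the objectives with $c'>0$ on $[0,1]$ form a nonempty open set. Success for such a $c$ would give
$c-c(0)\in Q$, by Lemma~\ref{lm:nec}. But an element of $Q$ that vanishes at $0$ has zero
derivative there. \qed
\end{exm}

\subsection{A completely positive matrix on the boundary}
Let $K=\{x_1\geq0,\ldots,x_5\geq0\}\subset\re^4$, where $x_5:=1-x_1-\cdots-x_4$, and let
$V=\re[x]_2$. We write points by their five coordinates, with indices taken modulo $5$.
Then $V$ is the space of quadratic forms in $x_1,\ldots,x_5$. Let $y$ be the tms of
\[
\mu=\sum_{i=1}^5\delta_{u_i},\qquad u_i=\tfrac14(e_{i-1}+2e_i+e_{i+1}).
\]
It corresponds to the completely positive matrix
\[
\int xx^Td\mu=\frac1{16}\begin{bmatrix}6&4&1&1&4\\4&6&4&1&1\\1&4&6&4&1\\1&1&4&6&4\\4&1&1&4&6\end{bmatrix}.
\]

\begin{theorem}\label{thm:horn}
For this $y$ and every $D\geq3$, there is a proper linear subspace of $\re[x]_D$ outside of which
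$\SDP$ does not succeed for any $k$.
\end{theorem}
\begin{proof}
Let $H$ be the Horn matrix, that is, the circulant matrix with first row $(1,-1,1,1,-1)$. We have
\begin{equation}\label{horn}
x^THx=(x_1-x_2+x_3+x_4-x_5)^2+4x_2x_4+4x_3(x_5-x_4).
\end{equation}
After a cyclic shift, we may assume that $x_4$ is the smallest coordinate of a given $x\in K$.
Then \eqref{horn} shows that $x^THx\geq0$, with equality exactly when $x_4=0$, $x_3x_5=0$ and
$x_1+x_3=x_2+x_5$. So the zeros of $x^THx$ in $K$ form the five segments $[z_{i-1},z_i]$, where
$z_i=(e_i+e_{i+1})/2$. Their midpoints are the $u_i$. In particular, $y$ lies on the boundary of $\RV(K)$.

\smallskip
\emph{The measure $\mu$ is the only element of $\meas(y,K)$.}
Every such measure is supported on the five segments. The $z_i$ form a basis of $\re^5$; let $\xi_i$
be the coordinates in this basis. The form $\sum\xi_i^2-2\sum\xi_i\xi_{i+1}$ restricts to
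$(\xi_{i-1}-\xi_i)^2$ on $[z_{i-1},z_i]$, and $y$ annihilates it. So the measure is supported on
the $u_i$. These vectors are linearly independent, so the weights are determined.

\smallskip
\emph{If $x^TBx\geq0$ on $K$ and $y(x^TBx)=0$, then $B$ is a nonnegative multiple of $H$.}
Each $u_i$ minimizes the form on the orthant, so $(Bu_i)_j=0$ for $j=i-1,i,i+1$. Put
$\alpha_i=B_{ii}$, $\beta_i=B_{i,i+1}$ and $\gamma_i=B_{i-1,i+1}$. The equations read
\[
\alpha_{i-1}+2\beta_{i-1}+\gamma_i=0,\qquad
\beta_{i-1}+2\alpha_i+\beta_i=0,\qquad
\gamma_i+2\beta_i+\alpha_{i+1}=0 .
\]
Eliminating the $\alpha_i$ and $\gamma_i$ gives $\beta_{i+1}-3\beta_i+3\beta_{i-1}-\beta_{i-2}=0$.
A periodic sequence with vanishing third differences is constant. Hence $B=\alpha_1H$, and
$\alpha_1\geq0$.

\smallskip
\emph{The form $x^THx$ is not in $Q$} (cf.\ Laurent and Vargas \cite{LV}).
At $z_1$, use the adapted coordinates $s=x_1-x_2$ and $t=(x_3,x_4,x_5)$. On $x_4=0$, the form equals
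$(s+x_3-x_5)^2+4x_3x_5$, which is indefinite. Now apply Lemma~\ref{lm:hess}.

\smallskip
The last two facts show that Lemma~\ref{lm:nec} applies. So if $\SDP$ succeeds, some $f\in c+V$ is
nonnegative on $K$ and vanishes at all $u_i$. Let $I$ be the ideal of polynomials that vanish at each
$u_i$, together with their first derivatives along the triangle with vertices $e_{i-1},e_i,e_{i+1}$.
Since $u_i$ is in the relative interior of that triangle, we have $f\in I$, and so $c\in I+V$.

The ideal $I$ has codimension $15=\dim V$, and $0\neq x^THx\in I\cap V$. Hence $I+V\neq\re[x]$.
By Lemma~\ref{lm:ideal}, $(I+V)\cap\re[x]_D$ is a proper subspace of $\re[x]_D$.
\end{proof}

\subsection{The case $D=d+1$}
The next construction uses cubature formulas on the common zeros of two orthogonal polynomials,
an idea due to Mysovskikh \cite{Mys}. Central symmetry forces one node to stay at the origin for all
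objectives in an open set, and we place a corner of $K$ there.

\begin{theorem}\label{thm:degree}
Let $n=4$ and $V=\re[x]_5$. There exist a compact set $K$ with $l=0$ satisfying the LICQ, a point $y$
in the interior of $\RV(K)$, and a nonempty open set of $c\in\re[x]_6$ for which $\SDP$ does not
succeed for any $k$.
\end{theorem}
\begin{proof}
Put $\ell_1=x_1+2x_2$, $\ell_2=x_1+4x_2$, $\ell_3=x_3+2x_4$, $\ell_4=x_3+4x_4$, and
\[
f_0=\sum_{j=1}^4(x_j^3-x_j)^2+(\ell_1+\ell_2)(\ell_3+\ell_4).
\]
The origin is a critical point of $f_0$. The Hessian there is indefinite, as the direction
$(0,1,0,-1)$ shows.

Let $\Pi_1$ be the $(x_1,x_2)$-plane and $\Pi_2$ the $(x_3,x_4)$-plane. Let $\Gamma_i\subset\Pi_i$
be the grid $\{-1,0,1\}^2$. At a nonzero $u\in\Gamma_1$, the values $\ell_1(u),\ell_2(u)$ are nonzero
and have a common sign $\varsigma(u)$. Define $\varsigma$ on $\Gamma_2\setminus\{0\}$ in the same way
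from $\ell_3,\ell_4$, and let $\varsigma(0)=1$. The polynomials of degree at most $e$ vanishing on
$\Pi_1\cup\Pi_2$ form the space
\[
J_e=\sum_{a\in\{1,2\},\ b\in\{3,4\}}\ell_a\ell_b\,\re[x]_{e-2}.
\]

\smallskip\noindent\emph{Step 1: the set $K$ and the tms $y$.}
The restriction $f_0|_{\Pi_1}$ is the product of $x_1^3-x_1+\sqrt{-1}\,(x_2^3-x_2)$ and its conjugate.
These two cubics are not proportional, and they define smooth projective curves. So $f_0|_{\Pi_1}$ is
irreducible over $\re$, and hence so is $f_0$, which has the same degree. Since $f_0$ changes sign, it
divides every polynomial that vanishes on its real zero set \cite[Theorem~4.5.1]{BCR}. Therefore no
nonzero $q\in V$ vanishes on
\[
X=\{u\in\re^4:\ f_0(u)=0,\ \ (\ell_1\ell_2\ell_3\ell_4\,\partial_{x_1}f_0)(u)\neq0\}.
\]
We can thus choose a finite set $Z\subset X$ such that evaluation $J_5\to\re^Z$ is bijective.
Let $\Lambda=\Gamma_1\cup\Gamma_2\cup Z$.

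By Hermite interpolation, there are polynomials $g_j=\ell_j\psi_j$ $(1\leq j\leq4)$ with the following
two properties. On $\Gamma_1\cup\Gamma_2$ we have $\psi_j=\varsigma$. At each $u\in Z$, the $g_j$
vanish and have linearly independent gradients whose sum is $\nabla f_0(u)$. For a small $\eta>0$, put
\[
g_5=\eta-\prod_{u\in\Lambda}\|x-u\|_2^2,\qquad K=\{g_1\geq0,\ldots,g_5\geq0\}.
\]
Then $K$ is compact, contains $\Lambda$, and lies in a small neighborhood of $\Lambda$.
Near $u\in\Gamma_1\cup\Gamma_2$, the first four constraints read $\varsigma(u)\ell_j\geq0$.
In particular, $K$ contains a neighborhood in $\Pi_i$ of each nonzero point of $\Gamma_i$.

The LICQ holds for small $\eta$. Indeed, let $x\in K$ be near $u\in\Lambda$. The $g_j$ $(j\leq4)$ that
vanish at $x$ also vanish at $u$, and their gradients at $u$ are independent. If $g_5(x)=0$, then as
$\eta\to0$ these gradients become orthogonal to $x-u$, while $\nabla g_5(x)\neq0$ becomes parallel to it.

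Let $y$ be the tms of degree $5$ of the measure
$\sum_{u\in\Gamma_1}\delta_u+\sum_{u\in\Gamma_2}\delta_u+\sum_{u\in Z}\delta_u$.

\smallskip\noindent\emph{Step 2: a complementary pair for $c$ near $f_0$.}
Let $y_1$ be the functional $\sum_{u\in\Gamma_1}\delta_u$ on $\re[x_1,x_2]_5$. Since $\Gamma_1$ lies on
no conic, each binary cubic form is the cubic part of a unique $p\in\re[x_1,x_2]_3$ with
$y_1(p\,\re[x_1,x_2]_2)=0$. By central symmetry $p$ is odd, so $p(0)=0$. The form $x_j^3$ gives
$p=x_j^3-x_j$.

The map $(A,B)\mapsto A^2+B^2$ from pairs of binary cubic forms to binary sextic forms is a submersion
at $(x_1^3,x_2^3)$. Hence, for $c$ near $f_0$, there are two such orthogonal polynomials $p_1,p_2$ for
which $p_1^2+p_2^2$ and $c|_{\Pi_1}$ have the same part of degree $6$. They depend continuously on $c$,
and $p_j=x_j^3-x_j$ when $c=f_0$. They have nine common real zeros near $\Gamma_1$. Call this set
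$\Gamma_1(c)$, and note that it contains $0$.

The polynomials in $\re[x_1,x_2]_5$ vanishing on $\Gamma_1(c)$ form a space of dimension $12$, and its
subspace $p_1\re[x_1,x_2]_2+p_2\re[x_1,x_2]_2$ also has dimension $12$. Both statements are maximal
rank conditions that hold at $c=f_0$, so they hold nearby. Thus $y_1$ annihilates this space, and $y_1$
is a combination of the evaluations at $\Gamma_1(c)$, with weights near $1$. The same construction in
$\Pi_2$ gives $p_3,p_4$ and $\Gamma_2(c)$. We obtain a measure $\mu_c\in\meas(y,K)$ with support
$\Gamma_1(c)\cup\Gamma_2(c)\cup Z$.

The degree $6$ part of $c-\sum p_j^2$ lies in $J_6$. Adding to it a uniquely determined element of
$J_5$, we get $b_c\in J_6$ such that
\[
f_c:=p_1^2+p_2^2+p_3^2+p_4^2+b_c\in c+V\quad\text{vanishes on }Z .
\]
The polynomial $f_c$ depends continuously on $c$, equals $f_0$ at $c=f_0$, and vanishes on $\supp\mu_c$.

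We check that $f_c\geq0$ on $K$, if $\eta$ is small and then $c$ is close enough to $f_0$. Write
$b_c=\sum\ell_a\ell_b\,r_{ab}$ with polynomials $r_{ab}$ close to $1$. Near $\Gamma_1\cup\Gamma_2$, all
products $\ell_a\ell_b$ are nonnegative on $K$, so $f_c\geq0$ there. Near $u\in Z$, use $g_1,\ldots,g_4$
as coordinates. Then $f_c(u)=0$ and the four partial derivatives of $f_c$ are close to $1$, so again
$f_c\geq0$ on $K$. Hence $(f_c,\mu_c)$ is a complementary pair.

\smallskip\noindent\emph{Step 3: uniqueness.}
We claim the following for $c$ near $f_0$. If $q\in V$ vanishes on $Z$, and $q|_{\Pi_i}$ is singular at
the eight nonzero points of $\Gamma_i(c)$ for $i=1,2$, then $q=0$.

First let $c=f_0$. Each of the lines $x_1=\pm1$ and $x_2=\pm1$ in $\Pi_1$ contains three of the singular
points. So $q|_{\Pi_1}=(x_1^2-1)(x_2^2-1)\lambda$ with $\deg\lambda\leq1$. The factor $\lambda$ must
vanish at $(\pm1,0)$ and $(0,\pm1)$, so it is zero. Likewise $q|_{\Pi_2}=0$. Then $q\in J_5$, and $q=0$
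by the choice of $Z$. The claim is the injectivity of a linear map, so it persists for $c$ near $f_0$.

By the claim, no nonzero $q\in V$ that is nonnegative on $K$ has $y(q)=0$. Thus $y$ is interior to
$\RV(K)$, and Lemma~\ref{lm:nec} applies. Suppose $\SDP$ succeeds, and let $(f,\mu)$ be a complementary
pair with $f\in Q$. Since $f-f_c\in V$, we have
\[
\int f\,d\mu_c+\int f_c\,d\mu=\int f\,d\mu+\int f_c\,d\mu_c=0 .
\]
So $f$ vanishes on $\supp\mu_c$. As $f$ and $f_c$ are both nonnegative on $K$, the claim applies to
$f-f_c$ and gives $f=f_c$. But $f_c$ vanishes at the origin together with its gradient, and its Hessian
there is indefinite for $c$ near $f_0$. This contradicts Lemma~\ref{lm:hess}.
\end{proof}

\noindent\emph{Remark:}
For the pair $(K,y)$ just constructed, Theorem~\ref{thm:main} shows that generic objectives of degree $7$
do succeed. So one additional degree in the objective turns failure on an open set into generic success.

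\begin{thebibliography}{99}

\bibitem{BT} C.~Bayer and J.~Teichmann.
The proof of Tchakaloff's theorem.
\emph{Proc. Amer. Math. Soc.} 134 (2006), 3035--3040.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy.
\emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{CF} R.~Curto and L.~Fialkow.
Truncated $K$-moment problems in several variables.
\emph{J. Operator Theory} 54 (2005), 189--226.

\bibitem{HMS} S.~Halaseh, V.~Magron and M.~Skomra.
Duality attainment and strict feasibility of the generalized moment problem and its relaxations.
arXiv:2604.15072.

\bibitem{HN} J.~W.~Helton and J.~Nie.
A semidefinite approach for truncated $K$-moment problems.
\emph{Found. Comput. Math.} 12 (2012), 851--881. arXiv:1105.0410.

\bibitem{HNY} L.~Huang, J.~Nie and Y.-X.~Yuan.
Finite convergence of Moment-SOS relaxations with non-real radical ideals.
arXiv:2309.15398.

\bibitem{LV} M.~Laurent and L.~F.~Vargas.
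On the exactness of sum-of-squares approximations for the cone of $5\times5$ copositive matrices.
arXiv:2205.05381.

\bibitem{Mar} M.~Marshall.
Representations of non-negative polynomials having finitely many zeros.
\emph{Ann. Fac. Sci. Toulouse Math.} 15 (2006), 599--609.

\bibitem{Mys} I.~P.~Mysovskikh.
Cubature formulae and orthogonal polynomials.
\emph{USSR Comput. Math. Math. Phys.} 9 (1969), no.~2, 217--228.

\bibitem{NieA} J.~Nie.
The $\mathcal A$-truncated $K$-moment problem.
\emph{Found. Comput. Math.} 14 (2014), 1243--1276. arXiv:1210.6930.

\bibitem{NieO} J.~Nie.
Optimality conditions and finite convergence of Lasserre's hierarchy.
\emph{Math. Program.} 146 (2014), 97--121.

\bibitem{PS} V.~Powers and C.~Scheiderer.
The moment problem for non-compact semialgebraic sets.
\emph{Adv. Geom.} 1 (2001), 71--88.

\end{thebibliography}

\end{document}
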